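\documentclass{amsart}

\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{question}{Question}

\numberwithin{equation}{section}

\newcommand{\Q}{{\mathbf Q}}
\newcommand{\Z}{{\mathbf Z}}
\renewcommand{\P}{{\mathbf P}}
\renewcommand{\O}{{\mathcal O}}
\newcommand{\V}{{\mathcal V}}
\newcommand{\Fbar}{\bar{F}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\red}{red}
\newcommand{\rv}{\red_{v}}
\newcommand{\rw}{\red_{w}}

\title[The non-linear support problem]
{Kummer theory and the non-linear support problem for Mordell-Weil groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

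\begin{document}

\maketitle

Fix a number field $F$, an abelian variety $A$ over $F$ of dimension
$g \geq 1$, and a subgroup $\Gamma$ of $A(F)$. For a finite place $v$ of $F$,
let $k_{v}$ be the residue field and let $\rv$ denote reduction modulo $v$.
We say that a map of sets $f : \Gamma \to \P^{n}(F)$ {\it commutes with
reduction} if, for all but finitely many $v$,
$$\rv x = \rv x' \quad \Longrightarrow \quad \rv f(x) = \rv f(x')
\qquad (x,x' \in \Gamma).$$
The restriction of a morphism $A \to \P^{n}$ has this property. This paper
concerns the converse.

\begin{question}
Suppose that $f : \Gamma \to \P^{n}(F)$ commutes with reduction. Must $f$ be
induced by a rational map?
\end{question}

We show that the answer is yes if $\Gamma$ is large and the height of $f$
grows polynomially. Write $h$ for the logarithmic height on projective space,
and $\|x\|^{2}$ for the N\'eron--Tate height attached to a symmetric ample
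line bundle on $A$. We measure the size of $\Gamma$ by
$$\mu = \min_{B \neq A} \frac{\rank \Gamma/(\Gamma \cap B)}{\dim A/B},$$
where $B$ runs over the proper abelian subvarieties of $A_{\Fbar}$. If $A$ is
geometrically simple, then $\mu = (\rank \Gamma)/g$.

\begin{thmA}
Let $f : \Gamma \to \P^{n}(F)$ be a map of sets which commutes with reduction.
Suppose that $h(f(x)) \ll (1+\|x\|)^{\kappa}$ for some $\kappa \geq 2$ with
$$\mu + 2 > (2g+1)(2g+\kappa).$$
Then there is a rational map $\varphi : A \dashrightarrow \P^{n}$ over $F$
such that $f(x) = \varphi(x)$ for every $x \in \Gamma$ at which $\varphi$ is
defined.
\end{thmA}

Nothing is assumed about the endomorphisms or the Galois representations of
$A$. Rational maps have growth exponent $\kappa = 2$, and for this exponent
the condition is $\mu > 4g^{2}+6g$. For any given $A$ and $\kappa$ the theorem
applies to $\Gamma = A(F)$ as soon as $F$ is large enough
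(Corollary~\ref{c:large}).

If the target is an abelian variety, then no bound on heights is needed and
two points suffice.

\begin{thmB}
Assume that $\Gamma$ contains two points which are linearly independent over
$\End_{\Fbar} A$. Let $X \subseteq \P^{n}$ be an abelian variety over $F$, or
more generally a variety with a finite morphism to one. Then every map of sets
$f : \Gamma \to X(F)$ which commutes with reduction is the restriction of a
morphism $A \to X$.
\end{thmB}

Hypotheses of both kinds are necessary. For geometrically simple $A$ we
construct uncountably many maps to $\P^{1}$ which commute with reduction, have
growth exponent $\mu+2$, and are not rational. For large $\mu$, the exponent at
which algebraicity breaks down therefore lies between
$$\frac{\mu+2}{2g+1} - 2g \quad \text{and} \quad \mu+2.$$
Moreover, if $\Gamma$ is only assumed to be Zariski dense, then both theorems
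fail even for homomorphisms. We have not determined the exact exponent or the
least admissible $\mu$. Nor do we know whether the map $\varphi$ of Theorem~A
is always a morphism when $g \geq 2$.

The question grows out of the support problem of Erd\H{o}s. Take
$\Gamma = \Z x$ and $f(jx) = jy$, with $y$ a point of a second algebraic
group. Then $f$ commutes with reduction exactly when the order of $\rv y$
divides the order of $\rv x$ for almost all $v$. This case was treated by
Corrales-Rodrig\'a\~nez and Schoof \cite{CRS} for the multiplicative group and
for elliptic curves, by Larsen \cite{Larsen} for abelian varieties, and by
Perucca \cite{Perucca2} for products of abelian varieties and tori. The point
of view closest to ours is that of Khare and Prasad \cite{KP}, who asked when
a homomorphism of Mordell-Weil groups compatible with reduction is algebraic,
and studied this for simple abelian varieties. The companion question of
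Gajda, whether reductions detect membership in a subgroup, was answered up to
torsion by Weston \cite{Weston} for commutative endomorphism rings. It has a
positive answer for geometrically simple abelian varieties \cite{Jossen} and a
negative answer in general \cite{JP}. All of these results are about linear
relations. In Theorems A and B the map $f$ is not assumed to respect any
structure, and in Theorem~A the target has no group law.

There is also a classical model for Theorem~A. Hall \cite{Hall} and Ruzsa
\cite{Ruzsa} showed that an integer sequence which preserves congruences and
grows slowly enough is a polynomial. Perelli and Zannier \cite{PZ} studied
sequences which are only periodic modulo primes, and we use their method of
propagating the zeros of an auxiliary function by means of congruences. We
construct our auxiliary polynomials in the manner of Walsh's work on
ill-distributed sets \cite{Walsh}. The new difficulty is that congruences are
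scarce on an abelian variety. For $g \geq 2$ the condition $\rv x = \rv x'$
has codimension at least two, so no product formula forces it to hold at any
place.

Here is an outline of the proof of Theorem~A for $n=1$. Modulo $v$, the graph
of $f$ has at most $\# A(k_{v})$ points, as if it were a hypersurface in
$A \times \P^{1}$. The pigeonhole principle then gives a form $\Phi$ of small
height which vanishes on the graph modulo every place of small norm. By the
product formula, $\Phi$ vanishes on the part of the graph lying over a large
ball in $\Gamma$. To pass from a ball of radius $R$ to one of radius $2R$, we
need many places at which the smaller ball already maps onto $\rv \Gamma$. We
find them with a second auxiliary form and a zero estimate. It follows that the
whole graph lies on a hypersurface.

At this stage $f$ could still jump among the branches of several algebraic
functions. Kummer theory rules this out. It shows that the Zariski closure of
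the graph is irreducible. Hilbert's irreducibility theorem for abelian
varieties \cite{CDJLZ} then shows that the closure comes from an isogeny, and
Kummer theory again shows that this isogeny has degree one.

Section~\ref{s:k} contains the arguments from Kummer theory, which make no use
of heights. Section~\ref{s:aux} collects the tools for auxiliary forms. In
Section~\ref{s:r1} we study the reductions of balls in $\Gamma$. The theorems
are proved in Section~\ref{s:r2}, and the counterexamples are given in
Section~\ref{s:r3}.

\section{Kummer theory} \label{s:k}

\subsection{Generic points} \label{s:k1}

Set $\O = \End_{\Fbar} A$. We call $x \in A(\Fbar)$ {\it generic} if $\Z x$ is
Zariski dense in $A$. By Poincar\'e reducibility, this means that no non-zero
element of $\O$ kills $x$. Genericity is unaffected by isogenies and by
translation by torsion points.

Kummer theory enters only through the following special case of
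\cite[Main Theorem]{Perucca1}; see also \cite{Pink}.

\begin{proposition} \label{p:kummer}
Let $B$ be a non-zero abelian variety over a number field $F'$, let
$b \in B(F')$ be generic, and let $N \geq 1$. Then there are infinitely many
places $w$ of $F'$ at which the order of $\rw b$ is prime to $N$.
\end{proposition}

The group $\Gamma$ is finitely generated, and we give it the profinite
topology. By a {\it coset} we mean a coset of a subgroup of finite index.
A point $x \in \Gamma$ is generic exactly when the map
$\O \otimes \Q \to A(\Fbar) \otimes \Q$, $\alpha \mapsto \alpha x$, is
injective. This is a Zariski open condition on the vector space
$\Gamma \otimes \Q$, in which every coset is Zariski dense. So if $\Gamma$
contains a generic point, then every coset does.

The next proof is the standard argument for locally linearly dependent
operators.

\begin{lemma} \label{l:generic}
If $\mu > 4g^{2}$, then $\Gamma$ contains a generic point.
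\end{lemma}
\begin{proof}
We work in $A(\Fbar) \otimes \Q$. Choose $x \in \Gamma$ for which
$(\O \otimes \Q)x$ has maximal dimension, and let
$\beta_{1}x,\ldots,\beta_{s}x$ be a basis of this space. Note that
$s \leq \rank \O \leq 4g^{2}$.

Suppose that $\alpha x = 0$ with $\alpha \neq 0$, and let $y \in \Gamma$.
If $\alpha y \notin (\O \otimes \Q)x$, then the vectors $\beta_{i}(x+ty)$ and
$\alpha(x+ty) = t\alpha y$ are independent for all but finitely many
$t \in \Z$. This contradicts the choice of $x$. Hence
$\rank \alpha\Gamma \leq s$. But $\rank \alpha\Gamma \geq \mu$, as we see by
taking for $B$ the identity component of $\ker \alpha$ in the definition of
$\mu$. So there is no such $\alpha$.
\end{proof}

\subsection{The closure of the graph} \label{s:k2}

In this subsection we assume that $\Gamma$ contains a generic point and that
$f : \Gamma \to \P^{n}(F)$ commutes with reduction. Let
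$W \subseteq A \times \P^{n}$ be the Zariski closure of the graph of $f$. It
maps onto $A$. For a closed subset $Y$ of $A \times \P^{n}$ defined over $F$,
set
$$\Gamma_{Y} = \{ x \in \Gamma \,;\, (x,f(x)) \in Y \}.$$

\begin{lemma} \label{l:closed}
The set $\Gamma_{Y}$ is closed in $\Gamma$. If it contains a coset, then it
equals $\Gamma$. The variety $W$ is geometrically irreducible.
\end{lemma}
\begin{proof}
Let $x \in \Gamma - \Gamma_{Y}$. Some equation of $Y$ is non-zero at
$(x,f(x))$, and it remains non-zero there modulo almost every place. Since $f$
commutes with reduction, it follows that
\begin{equation} \label{eq:sep}
\rv x \notin \rv \Gamma_{Y} \quad \text{for almost all } v.
\end{equation}
Any one such $v$ gives a coset which contains $x$ and misses $\Gamma_{Y}$.
Thus $\Gamma_{Y}$ is closed.

Suppose in addition that $x_{0} + N\Gamma \subseteq \Gamma_{Y}$. After moving
$x_{0}$ within this coset we may assume that $x - x_{0}$ is generic. By
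Proposition~\ref{p:kummer}, there are infinitely many $v$ at which
$\rv(x-x_{0})$ has order prime to $N$, and hence lies in $N \rv \Gamma$.
This contradicts (\ref{eq:sep}), which proves the second assertion.

Finally, $\Gamma$ is the union of the finitely many closed sets $\Gamma_{Y}$
with $Y$ an $F$-irreducible component of $W$. One of them has non-empty
interior, and therefore equals $\Gamma$. So $W$ is irreducible over $F$. As
$W(F)$ is dense in $W$, it is geometrically irreducible.
\end{proof}

We will use the following theorem of Corvaja, Demeio, Javanpeykar, Lombardo and
Zannier \cite[Theorem 1.3]{CDJLZ}. Let $\Omega \subseteq A(F)$ be a Zariski
dense subgroup, and let $\pi : Y \to A$ be a finite surjective morphism over
$F$ with $Y$ normal and geometrically integral. If $\pi$ is ramified, then some
coset of a subgroup of finite index in $\Omega$ is disjoint from $\pi(Y(F))$.

\begin{proposition} \label{p:birational}
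If $\dim W = g$, then $W \to A$ is birational. Consequently there is a rational
map $\varphi : A \dashrightarrow \P^{n}$ over $F$ which agrees with $f$ at
every point of $\Gamma$ where it is defined.
\end{proposition}
\begin{proof}
Let $\pi : B \to A$ be the normalization of $A$ in the function field of $W$.
There is a dense open set $U \subseteq A$ over which $W$ and $B$ are
isomorphic. For $x \in \Gamma \cap U$, let $s(x) \in B(F)$ be the point
corresponding to $(x,f(x))$. Every coset in $\Gamma$ is Zariski dense in $A$,
so it meets $U$, and thus it meets $\pi(B(F))$. By the theorem just quoted,
$\pi$ is unramified, and hence \'etale.

After composing $f$ with a translation of $\Gamma$ we may assume that
$0 \in U$. By the Serre--Lang theorem \cite[Section 18]{Mumford}, $B$ is then
an abelian variety with origin $s(0)$, and $\pi$ is an isogeny. Choose a finite
set $S$ of places such that, away from $S$, both abelian varieties have good
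reduction, $f$ commutes with reduction, the zero section of $A$ misses the
closure of $A-U$, and the isomorphism over $U$ extends to the integral models.

Let $v \notin S$ and let $x \in \Gamma$ satisfy $\rv x = 0$. Then $x \in U$,
and the points $(x,f(x))$ and $(0,f(0))$ have the same reduction. Therefore
\begin{equation} \label{eq:lift}
\rv x = 0 \quad \Longrightarrow \quad \rv s(x) = 0
\qquad (x \in \Gamma,\ v \notin S).
\end{equation}
Fix $v_{0} \notin S$ prime to $\deg \pi$, and let $\Lambda$ be the kernel of
$\red_{v_{0}}$ on $\Gamma$. Reduction at $v_{0}$ is injective on $\ker \pi$.
So for $x \in \Lambda$, the point $s(x)$ is the only point of $B(F)$ above $x$
with trivial reduction at $v_{0}$. It follows that $s$ is a homomorphism on
$\Lambda$.

Choose a generic $x \in \Lambda$ and set $b = s(x)$. Suppose that $\ker \pi$
contains a point $t$ of prime order $\ell$. The point $b-t$ is generic in $B$.
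By Proposition~\ref{p:kummer} there is a place $w \nmid \ell$ of $F(t)$, lying
over a place $v \notin S$, at which the order $e$ of $\rw(b-t)$ is prime to
$\ell$. Applying $\pi$ gives $\rv(ex) = 0$. By (\ref{eq:lift}) we get
$\rv(eb) = 0$, and hence $e \rw t = 0$. This is impossible, since $\rw t$ has
order $\ell$. Thus $\pi$ is an isomorphism.

We have shown that $W$ is the closure of the graph of a rational map $\varphi$.
That graph is already closed over the domain of definition of $\varphi$, which
gives the last assertion.
\end{proof}

\subsection{Maps to abelian varieties} \label{s:k3}

When $f$ is a homomorphism, the next lemma follows from Larsen's theorem
\cite{Larsen}. For a general map we have no information on the orders of the
reductions of $f(x)-f(x')$, and we argue with periods instead.

\begin{lemma} \label{l:support}
Let $B$ be an abelian variety over $F$ and let $f : \Gamma \to B(F)$ commute
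with reduction. Let $x,x' \in \Gamma$ be such that $x-x'$ is generic. Then
there is an $\alpha \in \Hom_{F}(A,B) \otimes \Q$ with
$$f(x)-f(x') = \alpha(x-x') \quad \text{in } B(F) \otimes \Q.$$
\end{lemma}
\begin{proof}
Set $\delta = x-x'$. Let $y_{1},\ldots,y_{s}$ be generators of $B(F)$ with
$y_{1} = f(x)-f(x')$. Let $G$ be the Zariski closure of the group generated by
$$z = (\delta,y_{1},\ldots,y_{s}) \in A \times B^{s}.$$
The identity component $G^{0}$ maps onto $A$; let $K$ be the kernel of
$G^{0} \to A$. Let $p_{1}$ be the projection to the first copy of $B$. If
$p_{1}$ vanishes on $K^{0}$, then a non-zero multiple of $p_{1}|_{G^{0}}$
factors through $A$. Evaluating at a multiple of $z$ which lies in $G^{0}$ then
proves the lemma.

Suppose instead that $p_{1}(K^{0}) \neq 0$. The component $z+G^{0}$ of $G$
contains a torsion point. By adding a torsion point of $G^{0}$ we can make its
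coordinate in $A$ zero. By then adding a torsion point of $K^{0}$ we obtain a
torsion point
$$t = (0,t_{1},\ldots,t_{s}) \in z+G^{0} \quad \text{with } t_{1} \neq 0.$$
Every $\Z$-linear relation among the $y_{i}$ holds identically on $G$. So there
is a homomorphism $\omega : B(F) \to B(\Fbar)$ with $\omega(y_{i}) = t_{i}$.

Let $N$ be any multiple of the order of $t$. The point $z-t$ is generic in
$G^{0}$. Proposition~\ref{p:kummer} gives a place $w \nmid N$ of $F(t)$ at
which $\rw(z-t)$ has order prime to $N$. We may assume that, at the place $v$
below $w$, both $A$ and $B$ have good reduction and $f$ commutes with
reduction. The order $e$ of $\rv \delta$ is then prime to $N$. So is the order
of $\rw(y-\omega(y))$ for every $y \in B(F)$. Since $N\omega(y) = 0$ and $\rw$
is injective on $N$-torsion, we see that $\rv y = 0$ implies $\omega(y) = 0$.
Hence the sequence
$$j \mapsto \omega\bigl(f(x'+j\delta)\bigr) \qquad (j \in \Z)$$
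has period $e$.

Repeating the argument with $Ne$ in place of $N$ gives a second period which is
prime to $e$. The sequence is therefore constant. Comparing $j=0$ and $j=1$ we
find $t_{1} = \omega(y_{1}) = 0$, a contradiction.
\end{proof}

\section{Auxiliary forms} \label{s:aux}

\subsection{Congruences and heights} \label{s:aux1}

Set $d = [F:\Q]$. We normalize $h$ relative to $F$, so that it is $d$ times the
absolute height. The {\it weight} of a set $\V$ of finite places is
$$\theta(\V) = \sum_{v \in \V} \log \# k_{v}.$$
By the prime ideal theorem, the weight of the set of places of norm at most $T$
is asymptotic to $T$.

We consider bihomogeneous forms $\Phi$ on $\P^{m} \times \P^{n}$ with
coefficients in $\Z$, and write $|\Phi|$ for the sum of the absolute values of
the coefficients. Forms on $\P^{m}$ alone are included as the case $n=0$.

\begin{lemma} \label{l:box}
Let $\V$ be a finite set of finite places. For each $v \in \V$ let $Z_{v}$ be a
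set of at most $N$ points of $(\P^{m} \times \P^{n})(k_{v})$. Given $M$
distinct monomials of the same bidegree, there is a non-zero integral linear
combination $\Phi$ of them which vanishes on every $Z_{v}$ and satisfies
$$\log |\Phi| \leq \frac{N}{M}\theta(\V) + \log M.$$
\end{lemma}
\begin{proof}
Fix coordinates for the points of each $Z_{v}$. The values of a form at all of
these points make up one of at most $\exp(N\theta(\V))$ possible vectors. There
are more than this many combinations with integer coefficients between $0$ and
$\exp(N\theta(\V)/M)$. Take the difference of two with the same values.
\end{proof}

\begin{lemma} \label{l:liouville}
Let $\Phi$ have bidegree $(k,K)$ and let $(x,y) \in (\P^{m} \times \P^{n})(F)$
satisfy $\Phi(x,y) \neq 0$. If $\Phi$ vanishes at $(\rv x,\rv y)$ for every
$v \in \V$, then
$$\theta(\V) \leq d \log |\Phi| + k h(x) + K h(y).$$
\end{lemma}
\begin{proof}
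Choose coordinates for $x$ and $y$. With the normalized absolute values of $F$,
set
$$\lambda_{v} = k \log \max_{i}|x_{i}|_{v} + K \log \max_{j}|y_{j}|_{v}
- \log |\Phi(x,y)|_{v}.$$
By the product formula the sum of all $\lambda_{v}$ is $kh(x)+Kh(y)$. The
archimedean terms add up to at least $-d \log|\Phi|$. The other terms are
non-negative, and $\lambda_{v} \geq \log \# k_{v}$ for $v \in \V$.
\end{proof}

\subsection{A zero estimate} \label{s:aux2}

From now on we assume that $\mu > 0$, and we fix an embedding
$A \subseteq \P^{m}$ over $F$. Then $h(x) \ll (1+\|x\|)^{2}$ for
$x \in \Gamma$, and there are $\gg k^{g}$ monomials of degree $k$ which are
linearly independent on $A$. We write
$$\Gamma(R) = \{ x \in \Gamma \,;\, \|x\| \leq R \}.$$

We need the zero estimate for algebraic groups, which goes back to Masser and
W\"ustholz, in the form given by the case of \cite[Th\'eor\`eme 2.1]{Philippon}
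without multiplicities. There is a constant $c \geq 1$, depending only on
$A \subseteq \P^{m}$, with the following property. Let $\Sigma$ be a finite
subset of $A(\Fbar)$ containing $0$. Suppose that a form of degree $k$ vanishes
on all sums of $g$ elements of $\Sigma$, but not on $A$. Then there is an
abelian subvariety $B \neq A$ such that
\begin{equation} \label{eq:zero}
\#\bigl((\Sigma+B)/B\bigr) \leq c\, k^{\dim A/B}.
\end{equation}

\begin{lemma} \label{l:zero}
There is a $c_{0} > 0$ such that, for all large $\rho$, any form of degree at
most $c_{0}\rho^{\mu}$ which vanishes on $\Gamma(\rho)$ vanishes on $A$.
\end{lemma}
\begin{proof}
Fix generators of $\Gamma$, and let $\Sigma$ consist of their combinations with
integer coefficients between $0$ and $\varepsilon\rho$. For a small fixed
$\varepsilon > 0$, all sums of $g$ elements of $\Sigma$ lie in $\Gamma(\rho)$.
For any $B \neq A$, at least $\mu \dim A/B$ of the generators are independent
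modulo $B$. The left side of (\ref{eq:zero}) is therefore at least
$(\varepsilon\rho)^{\mu \dim A/B}$ once $\varepsilon\rho \geq 1$. So
(\ref{eq:zero}) forces $k \geq (\varepsilon\rho)^{\mu}/c$, and any positive
$c_{0} < \varepsilon^{\mu}/c$ will do.
\end{proof}

\section{Reductions of Mordell-Weil groups} \label{s:r}

\subsection{Reductions of balls} \label{s:r1}

Let $S$ be a finite set of places, containing the archimedean ones, outside
which the closure of $A$ in $\P^{m}$ is an abelian scheme and reduction is
injective on the torsion of $\Gamma$. For $v \notin S$ of norm at most $T$, the
Weil bound gives
\begin{equation} \label{eq:weil}
\# \rv \Gamma \leq \# A(k_{v}) \leq (4T)^{g}.
\end{equation}

We first show that a ball has small image at only a few places. The classical
method for such estimates, due to Matthews \cite{Matthews}, multiplies together
the denominators of the points of the ball, and takes no advantage of the
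dimension of $A$. We argue instead as in the proof of the six exponentials
theorem, with congruences in place of the Schwarz lemma.

\begin{proposition} \label{p:small}
There are constants $c_{1},C_{1} > 0$ such that, for all large $\rho$, the set
of places $v \notin S$ with
$$\# \rv \Gamma(\rho) \leq c_{1}\rho^{g\mu}$$
has weight at most $C_{1}\rho^{\mu+2}$.
\end{proposition}
\begin{proof}
Let $k = \lfloor c_{0}\rho^{\mu} \rfloor$. Take a maximal set of monomials of
degree $k$ which are independent on $A$, and let $M$ be its size. Then
$M \gg \rho^{g\mu}$ and $\log M \ll \log \rho$. Choose $c_{1}$ so that
$c_{1}\rho^{g\mu} \leq M/(2d)$ for all large $\rho$.

Let $\V$ be any finite set of places as in the statement. Lemma~\ref{l:box}
gives a form $\Phi$ of degree $k$, non-zero on $A$, which vanishes on
$\rv \Gamma(\rho)$ for all $v \in \V$ and satisfies
$d \log|\Phi| \leq \frac{1}{2}\theta(\V) + d \log M$. By Lemma~\ref{l:zero}
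there is an $x \in \Gamma(\rho)$ with $\Phi(x) \neq 0$. Lemma~\ref{l:liouville}
now gives
$$\tfrac{1}{2}\theta(\V) \leq d \log M + k h(x) \ll \rho^{\mu+2},$$
as required.
\end{proof}

Set
$$\nu = \frac{\mu+2}{2g+1}.$$

\begin{proposition} \label{p:onto}
For all large $R$, the set of places $v \notin S$ with
$\rv \Gamma(R) = \rv \Gamma$ has weight $\gg R^{\nu}$.
\end{proposition}
\begin{proof}
Let $\rho$ be large and set $T = 4C_{1}\rho^{\mu+2}$. The places $v \notin S$
of norm at most $T$ have weight at least $T/2$. After we discard the places of
Proposition~\ref{p:small}, a set of weight at least $T/4$ remains.

Fix $v$ in this set and let $E = \rv \Gamma(\rho)$. The set $E$ is symmetric,
contains $0$, and generates $\rv \Gamma$. By (\ref{eq:weil}) we have
$$Q := \frac{\# \rv \Gamma}{\# E} \leq \frac{(4T)^{g}}{c_{1}\rho^{g\mu}}
= C_{2}\rho^{2g}$$
for a constant $C_{2}$.

Write an element of $\rv \Gamma$ as a sum of $t$ elements of $E$, with $t$
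minimal, and let $u_{0},\ldots,u_{t}$ be the partial sums. By minimality the
sets $u_{0}+E$, $u_{3}+E$, $u_{6}+E,\ldots$ are pairwise disjoint. Hence
$t < 3Q$, and the element lifts to a point of $\Gamma(3C_{2}\rho^{2g+1})$.
It remains to choose $\rho$ so that $3C_{2}\rho^{2g+1} = R$, since then
$T \gg R^{\nu}$.
\end{proof}

\subsection{Algebraicity} \label{s:r2}

We can now bound the dimension of the closure of the graph. The inequality in
Theorem~A is equivalent to $2g+\kappa < \nu$. It implies that $\mu > 4g^{2}$.
So under the hypotheses of that theorem $\Gamma$ contains a generic point by
Lemma~\ref{l:generic}, and Section~\ref{s:k2} applies.

\begin{proposition} \label{p:main}
Under the hypotheses of Theorem~A, the Zariski closure $W$ of the graph of $f$
has dimension $g$.
\end{proposition}
\begin{proof}
Enlarge $S$ so that $f$ commutes with reduction at every $v \notin S$. By
Lemma~\ref{l:closed} the variety $W$ is irreducible. Suppose that
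$\dim W > g$. After renumbering the coordinates $Y_{0},\ldots,Y_{n}$ of
$\P^{n}$, we may assume that $Y_{1}/Y_{0}$ is a function on $W$ which is
transcendental over the function field of $A$.

Let $L$ be a large parameter; no constant below depends on it. Set
$$K = \lceil L^{2g}\log L \rceil, \qquad k = \lceil KL^{\kappa-2} \rceil.$$
Take a maximal set of monomials of degree $k$ on $\P^{m}$ which are independent
on $A$, and multiply them by the monomials $Y_{0}^{K-j}Y_{1}^{j}$ for
$0 \leq j \leq K$. This gives $M \gg k^{g}K$ monomials of bidegree $(k,K)$
which are linearly independent on $W$, and $\log M \ll \log L$. Since
$\kappa \geq 2$, the hypothesis on $f$ gives a constant $C_{3} \geq 1$ such
that
\begin{equation} \label{eq:cost}
kh(x) + Kh(f(x)) \leq C_{3}KR^{\kappa}
\qquad (R \geq L,\ x \in \Gamma(2R)).
\end{equation}

Set $T = 8C_{3}KL^{\kappa}$, and let $\V$ be the set of places $v \notin S$ of
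norm at most $T$. For large $L$ we have $T/2 \leq \theta(\V) \leq 2T$. For
$v \in \V$ let $Z_{v}$ be the reduction of the entire graph of $f$. As $f$
commutes with reduction, (\ref{eq:weil}) shows that $Z_{v}$ has at most
$N = (4T)^{g}$ points. Moreover
$$\frac{N}{M} \ll \frac{(KL^{\kappa})^{g}}{(KL^{\kappa-2})^{g}K}
= \frac{L^{2g}}{K} \leq \frac{1}{\log L}.$$
For large $L$, Lemma~\ref{l:box} therefore gives a form $\Phi$ of bidegree
$(k,K)$, non-zero on $W$, which vanishes on every $Z_{v}$ and satisfies
\begin{equation} \label{eq:size}
d \log|\Phi| \leq \tfrac{1}{4}\theta(\V) \leq 4C_{3}KL^{\kappa}.
\end{equation}

We claim that $\Phi(x,f(x)) = 0$ for all $x \in \Gamma$. First let
$x \in \Gamma(L)$. If $\Phi(x,f(x)) \neq 0$, then Lemma~\ref{l:liouville},
(\ref{eq:cost}) and (\ref{eq:size}) give
$$\theta(\V) \leq \tfrac{1}{4}\theta(\V) + \tfrac{1}{8}T
\leq \tfrac{1}{2}\theta(\V),$$
which is absurd.

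Now suppose that the claim holds on $\Gamma(R)$ for some $R \geq L$, and let
$x \in \Gamma(2R)$. For each place $v$ of Proposition~\ref{p:onto} there is an
$x_{v} \in \Gamma(R)$ with $\rv x_{v} = \rv x$. Then also
$\rv f(x_{v}) = \rv f(x)$, so $\Phi$ vanishes at the reduction of $(x,f(x))$.
If $\Phi(x,f(x)) \neq 0$, then Lemma~\ref{l:liouville}, (\ref{eq:cost}) and
(\ref{eq:size}) give
$$R^{\nu} \ll KR^{\kappa} \ll R^{2g+\kappa}\log R.$$
Since $\nu > 2g+\kappa$, we can fix $L$ so large that this fails for every
$R \geq L$. The claim then holds on $\Gamma(2R)$, and by induction on all of
$\Gamma$.

Thus $\Phi$ vanishes on $W$. This contradicts its construction, so
$\dim W = g$.
\end{proof}

\begin{proof}[Proof of Theorem A]
Combine Propositions~\ref{p:main} and~\ref{p:birational}.
\end{proof}

\begin{proof}[Proof of Theorem B]
First let $X = B$ be an abelian variety. We may assume that $f(0) = 0$. Let
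$x_{1}$ be one of the two independent points. Let $D$ be the set of
$x \in \Gamma$ for which $(x_{1},x)$ is generic in $A^{2}$. It is cut out by a
non-empty Zariski open condition on $\Gamma \otimes \Q$, so it meets every
coset.

For $x \in D$ the points $x_{1}$, $x$ and $x-x_{1}$ are all generic. By
Lemma~\ref{l:support} there are
$\alpha,\beta,\gamma \in \Hom_{F}(A,B) \otimes \Q$, with $\alpha$ independent
of $x$, such that
$$f(x_{1}) = \alpha x_{1}, \qquad f(x) = \beta x, \qquad
f(x)-f(x_{1}) = \gamma(x-x_{1})$$
in $B(F) \otimes \Q$. Then $(\gamma-\alpha)x_{1} + (\beta-\gamma)x = 0$. As
$(x_{1},x)$ is generic, we conclude that $\beta = \gamma = \alpha$.

The torsion subgroup of $B(F)$ is finite. So there is an integer $e \geq 1$
such that $e\alpha$ is a homomorphism and $ef(x) = (e\alpha)(x)$ in $B(F)$ for
all $x \in D$. By Lemma~\ref{l:closed} this identity holds on a closed subset
of $\Gamma$, and hence on all of $\Gamma$. The closure $W$ of the graph of $f$
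is therefore finite over $A$. By Proposition~\ref{p:birational} it is
birational to $A$. Since $A$ is normal, $W \to A$ is an isomorphism, and $f$
is the restriction of a morphism.

In general, let $\psi : X \to B$ be a finite morphism to an abelian variety.
Then $\psi \circ f$ commutes with reduction, so it is the restriction of a
morphism. It follows that the closure of the graph of $f$ is again finite over
$A$, and we conclude in the same way.
\end{proof}

\begin{corollary} \label{c:large}
Let $A$ be any abelian variety over $F$ and let $\kappa \geq 2$. There is a
finite extension $F_{0}$ of $F$ with the following property. For every finite
extension $F'$ of $F_{0}$, every map $f : A(F') \to \P^{n}(F')$ which commutes
with reduction and satisfies $h(f(x)) \ll (1+\|x\|)^{\kappa}$ agrees with a
rational map wherever the latter is defined.
\end{corollary}
\begin{proof}
A non-zero abelian variety has infinite rank over $\Fbar$ \cite{FJ}. Choose
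$F_{0}$ so that all endomorphisms of $A$ are defined over it and every simple
factor of $A$ has rank at least $g(2g+1)(2g+\kappa)$ over it. Then
$\Gamma = A(F')$ has $\mu \geq (2g+1)(2g+\kappa)$, and Theorem~A applies.
\end{proof}

Theorem~A also settles the support problem for homomorphisms from large groups
$\Gamma$ to targets which may be non-split or have a unipotent part.

\begin{corollary} \label{c:groups}
Assume that $\mu > 4g^{2}+6g$, and let $G$ be a connected commutative algebraic
group over $F$. Then every homomorphism $f : \Gamma \to G(F)$ which commutes
with reduction is the restriction of a homomorphism $A \to G$ of algebraic
groups.
\end{corollary}
\begin{proof}
Embed $G$ in a projective space. By \cite{Serre}, the height on a finitely
generated subgroup of $G(F)$ grows at most quadratically in the coefficients
with respect to a set of generators. So Theorem~A applies with $\kappa = 2$.
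Since $\Gamma$ is Zariski dense, the resulting $\varphi$ is a rational map to
$G$ which satisfies $\varphi(x+y) = \varphi(x)+\varphi(y)$ generically. Such a
map is defined everywhere and is a homomorphism.
\end{proof}

\subsection{Counterexamples} \label{s:r3}

We first show that the bound on heights in Theorem~A cannot be removed. The
inductive construction is the one used for integer sequences by Hall
\cite{Hall}. The exponent comes from Proposition~\ref{p:small}.

\begin{proposition} \label{p:sharp}
Assume that $A$ is geometrically simple and that $\Gamma$ is infinite. Then
there are uncountably many maps $f : \Gamma \to \P^{1}(F)$ which commute with
reduction, satisfy $h(f(x)) \ll (1+\|x\|)^{\mu+2}$, and do not agree with a
rational map on $\Gamma \cap U$ for any dense open $U \subseteq A$.
\end{proposition}
\begin{proof}
The rank of $\Gamma$ is $g\mu$. For $R \geq 1$, let $\V_{R}$ be the set of
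$v \notin S$ at which $\rv$ is not injective on $\Gamma(R)$. For such a $v$
there is a point $u \in \Gamma(2R)$ of infinite order with $\rv u = 0$. Let $J$
be a positive integer. By adding multiples of $u$, we see that every fiber of
$\rv$ which meets $\Gamma(JR)$ contains at least $J$ points of $\Gamma(3JR)$.
Hence
$$\# \rv \Gamma(JR) \leq \frac{\#\Gamma(3JR)}{J} \ll \frac{(JR)^{g\mu}}{J}.$$
For a large fixed $J$, Proposition~\ref{p:small} with $\rho = JR$ now gives
$\theta(\V_{R}) \ll R^{\mu+2}$.

List the elements $x_{1},x_{2},\ldots$ of $\Gamma$ in order of non-decreasing
norm. We choose the $f(x_{j})$ successively in the ring of integers of $F$,
subject to
$$f(x_{j}) \equiv f(x_{i}) \bmod v \quad
\text{whenever } i<j,\ v \notin S,\ \rv x_{i} = \rv x_{j}.$$
For each $v$ these conditions are consistent, by induction. They involve only
places of $\V_{R}$ with $R = 1+\|x_{j}\|$. So they prescribe a residue class
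modulo an ideal of norm at most $\exp \theta(\V_{R})$. This class contains at
least two elements of height $\ll R^{\mu+2}$. We thus obtain uncountably many
maps which commute with reduction and have the required growth.

Suppose that two of these maps agree on $\Gamma \cap U$. Every coset meets $U$,
so at each point of $\Gamma$ they agree modulo every $v \notin S$, and hence
they are equal. As there are only countably many rational maps over $F$, the
proposition follows.
\end{proof}

We finish with the hypotheses on $\Gamma$. One generic point $x$ is not enough
in Theorem~B. Indeed, the map $jx \mapsto j^{2}x$ on $\Z x$ commutes with
reduction, but it is not affine and so is not induced by a morphism.

For an example in which $f$ is a homomorphism, let $B$ be a non-zero abelian
variety and let $y,z \in B(F)$ be independent over $\End_{\Fbar} B$. The points
$$x_{a,b} = (ay-bz,\ az,\ by) \qquad (a,b \in \Z)$$
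form a Zariski dense subgroup $\Gamma \cong \Z^{2}$ of $A = B^{3}$. Define
$f(x_{a,b}) = ay$.

Suppose that $\rv x_{a,b} = 0$ with $(a,b) \neq (0,0)$. Write $a = ea'$ and
$b = eb'$ with $a',b'$ coprime. The point $\rv(ay) = \rv(bz)$ is killed by
$b'$, since $b'ay = a'(by)$. It is also killed by $a'$, since $a'bz = b'(az)$.
Thus it is zero, and $f$ commutes with reduction.

On the other hand, a rational map inducing $f$ would be a homomorphism
$(\alpha,\beta,\gamma) : B^{3} \to B$. Evaluating it at $x_{1,0}$ gives
$\alpha = 1$, while evaluating it at $x_{0,1}$ gives $\alpha = 0$. So there is
no such map.

\end{document}
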